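\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conv}[thm]{Convention}
\newtheorem{ques}[thm]{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\HP}{\mathrm{HP}}
\newcommand{\lin}[1]{\langle #1\rangle}

\title[Linearization for shifted modules]{A short proof of the linearization theorem for shifted modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sun's linearization theorem concerns polynomial-valued maps on $\Z_K^d$ which respect many additive quadruples, each modulo a module that depends on the quadruple. It is the additive combinatorial ingredient of his inverse theorem for spherical Gowers norms.

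We give a short proof of this theorem. By induction on the degree, we replace the given map by one which respects many additive quadruples in a fixed abelian group, so that no sumset theory for shifted modules is needed. The proof works in every dimension $d\geq 15$, whereas the original proof requires $d\geq(2s+16)(15s+453)$ for polynomials of degree $s$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Linearization for abelian groups and shifted modules}

A tuple $(h_1,h_2,h_3,h_4)$ in an abelian group is an \emph{additive quadruple} if $h_1+h_2=h_3+h_4$. A map $\phi$ \emph{respects} it if $\phi(h_1)+\phi(h_2)=\phi(h_3)+\phi(h_4)$, and $\phi$ is a \emph{Freiman homomorphism} if it respects every additive quadruple in its domain. By an argument going back to Gowers \cite{Gow98}, a map which respects a positive proportion of the additive quadruples is given on a large set by a constant plus a short combination of fractional parts of characters; see \cite{GT08} and \cite[Lemma F.1]{GTZ12}.

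For his inverse theorem for spherical Gowers norms \cite{SunC}, Sun needed a version of this fact in which the values are polynomials, and in which each quadruple is respected only modulo a module of its own. That version is the main result of \cite{SunB}, and our aim is to give a short proof of it. The statement uses two notions from \cite{SunB}. For $\Omega\subseteq\R$, let $\HP_{\Omega,d}(s)$ be the set of homogeneous polynomials of degree $s$ in $x_1,\dots,x_d$ with coefficients in $\Omega$, including $0$. The remaining notation is listed in Section \ref{s:not}.

\begin{defn}[Almost linear Freiman homomorphism]
Let $H\subseteq\Z_K^d$. A map $T\colon H\to\HP_{\R,d}(s)$ is an \emph{$\Omega$-almost linear Freiman homomorphism of complexity at most $\ell$} if
$$T(h)=\sum_{i=1}^{\ell}\{\theta_i\cdot h\}\beta_i\quad\text{for all }h\in H,$$
for some $\theta_i\in\widehat{\Z_K^d}$ and $\beta_i\in\HP_{\Omega,d}(s)$, and if each coefficient of $T$, taken modulo $\Z$, is a Freiman homomorphism on $H$.
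\end{defn}

\begin{defn}[$M$-module]
A \emph{non-degenerate quadratic form} on $\F_p^d$ is a function $M(n)=(nA)\cdot n+n\cdot u+v$ with $A$ symmetric and invertible. For $h_1,\dots,h_k\in\F_p^d$, the \emph{$M$-module} $J^M_{h_1,\dots,h_k}$ consists of the $f\in\R[x_1,\dots,x_d]$ that take integer values on
$$\{n\in\Z^d\colon(\iota(n)A)\cdot\iota(n)=(h_1A)\cdot\iota(n)=\dots=(h_kA)\cdot\iota(n)=0\}.$$
Its cosets are called \emph{shifted modules}.
\end{defn}

\begin{thm}[Linearization for shifted modules]\label{t:main}
Let $d,K,r,s$ be positive integers with $d\geq15$, let $\delta>0$, and let $p\gg_{\delta,d,s}1$ be a prime divisor of $K$. Let $M$ be a non-degenerate quadratic form on $\F_p^d$, let $H\subseteq\Z_K^d$ have more than $\delta K^d$ elements, and let $\xi_1,\dots,\xi_4\colon H\to\HP_{p^{-r}\Z,d}(s)$. Assume that more than $\delta|H|^3$ additive quadruples in $H$ satisfy
\begin{equation}\label{e:hyp}
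\xi_1(h_1)+\xi_2(h_2)-\xi_3(h_3)-\xi_4(h_4)\in J^M_{\iota(h_1),\iota(h_2),\iota(h_3)}.
\end{equation}
Then there are a set $H'\subseteq H$ with $|H'|\gg_{\delta,d,s}K^d$, a polynomial $g\in\HP_{p^{-r}\Z,d}(s)$, and a $p^{-r}\Z$-almost linear Freiman homomorphism $T\colon H'\to\HP_{p^{-r}\Z,d}(s)$ of complexity $O_{\delta,d,s}(1)$, for which
$$\xi_1(h)-T(h)-g\in J^M_{\iota(h)}\quad\text{for all }h\in H'.$$
\end{thm}

\begin{rem}
Theorem 1.5 of \cite{SunB}, where $p^{-r}\Z$ is written $\Z/p^r$, assumes $d\geq(2s+16)(15s+453)$. In that range $s\leq d$, so dependence on $s$ is absorbed by dependence on $d$. Thus Theorem \ref{t:main} contains Sun's theorem. It also removes the dependence on $r$ from the lower bounds for $p$ and $|H'|/K^d$.
\end{rem}

The only earlier proof that we know of is Sun's. Congruence of shifted modules is not transitive, so he develops substitutes for the Balog--Szemer\'edi--Gowers theorem and for the inequalities of Ruzsa and Pl\"unnecke, followed by two decomposition theorems \cite[Sections 2 and 5--8]{SunB}. These produce a map which respects \emph{all} additive quadruples of a generalized arithmetic progression, modulo the corresponding modules. He then solves the resulting functional equation \cite[Section 4]{SunB}. Mili\'cevi\'c \cite{Mil24,Mil26} has treated a similar failure of transitivity, for partially defined linear maps, by means of an abstract Balog--Szemer\'edi--Gowers theorem.

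We take the two steps in the opposite order. The functional equations can be solved already when they hold for a \emph{positive proportion} of the tuples, and what then remains is the classical problem in one abelian group. This removes the need for Sections 2 and 5--8 of \cite{SunB}. It also shortens the algebra, since degenerate tuples may always be discarded.

Several of the algebraic ideas below are Sun's. Lemma \ref{l:null} is a case of \cite[Proposition 7.7]{SunA}, and Lemma \ref{l:ci} is a form of the cancellation and intersection properties in \cite[Section 3]{SunB}. The equations of our Sections \ref{s:fund}--\ref{s:nonlin} are dense-set analogues of those in \cite[Sections 4.3--4.5]{SunB}. From there we also take the use of polynomials in a linear form (his ``super polynomials'') and the device of lowering the degree by dividing by a linear form. The comparison of coefficients in Section \ref{s:lift} follows \cite[Section 4.7]{SunB}. We prove everything that we use from these sources. Apart from elementary algebra, we quote only the three classical results stated in Appendix \ref{s:app}.

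\subsection{Organization and notation}\label{s:not}

Section \ref{s:setup} restates the problem in terms of ideals and outlines the proof. Section \ref{s:alg} establishes the properties of these ideals, and Section \ref{s:eq} solves the functional equations. Theorem \ref{t:main} is deduced in Section \ref{s:proof}, and Section \ref{s:open} lists two questions. Appendix \ref{s:app} contains the classical linearization result in the form that we need.

\begin{itemize}
\item $\Z_K=\Z/K\Z$, and $\iota$ is reduction modulo $p$, from $\Z^d$ or $\Z_K^d$ to $\F_p^d$.
\item Vectors $h_1,\dots,h_k\in\Z_K^d$ are \emph{independent} if $\iota(h_1),\dots,\iota(h_k)$ are linearly independent.
\item $\widehat G$ is the group of homomorphisms $\theta\colon G\to\R/\Z$. We write $\{\theta\cdot h\}$ for the representative of $\theta(h)$ in $[0,1)$, and $\|\cdot\|$ for the distance to $0$ in $\R/\Z$.
\item Subscripts on $O$, $\ll$ and $\gg$ list the parameters on which the implied constant may depend. The condition $p\gg 1$ means that $p$ is sufficiently large.
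\end{itemize}

\section{Dense sets, rectangles and ideals}\label{s:setup}

In Sections \ref{s:setup}--\ref{s:eq} we write $G=\Z_K^d$ and assume that $d\geq15$, that $p>2s+1$, and that $p^r$ divides $K$. The last assumption is removed in Section \ref{s:proof}.

\subsection{Dense and negligible sets}

\begin{conv}
A set $S\subseteq G^k$ is \emph{dense} if $|S|\geq c|G|^k$, and \emph{negligible} if $|S|\leq C|G|^k/p$, where $c,C>0$ are constants. A property holds for \emph{many} tuples if it holds on a dense set, and for \emph{almost all} tuples if it fails on a negligible set. In each statement, the constants in the conclusion depend only on $d$, $s$ and the constants in the hypothesis, and $p$ is large in terms of the same quantities. Additive quadruples are identified with points of $G^3$ by keeping any three of their entries.
\end{conv}

We use the following facts freely.
\begin{itemize}
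\item A dense set stays dense when a negligible set is removed.
\item If $h_1,\dots,h_k$ are independent and $k<d$, then $h_1,\dots,h_k,u$ are independent for almost all $u$.
\item (Averaging.) A set $S\subseteq G^k\times G^l$ is dense if and only if many $x\in G^k$ have a dense fibre $\{y\colon(x,y)\in S\}$.
\item (Duplication.) Consequently, if $S$ is dense, then $(x,y),(x,y')\in S$ for many $(x,y,y')$.
\end{itemize}

A \emph{rectangle} of $D\subseteq G^2$ is a tuple $(a,a',b,b')$ with $\{a,a'\}\times\{b,b'\}\subseteq D$. Duplicating twice shows that a dense set has many rectangles. For a function $C$ on $D$, we put
$$\square C=C(a,b)+C(a',b')-C(a,b')-C(a',b).$$
Each additive quadruple in $G$ equals
\begin{equation}\label{e:rq}
(a-b,\ a'-b',\ a-b',\ a'-b)
\end{equation}
for exactly $|G|$ tuples $(a,a',b,b')$.

\subsection{A reformulation in terms of ideals}

Let $R=\Z_{p^r}[x_1,\dots,x_d]$, and let $R_s$ be its homogeneous part of degree $s$, with $R_s=0$ for $s<0$. We grade $R[X]$ by giving $X$ degree $1$. Lift $A$ to a symmetric matrix over $\Z_{p^r}$, and define elements of $R$ by
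$$Q(x)=(xA)\cdot x,\qquad L_h(x)=(hA)\cdot x\quad(h\in G).$$
Since $p^r$ divides $K$, the map $h\mapsto L_h$ is well defined and additive. Let $\m=(p,Q)$, with $\m^j=R$ for $j\leq0$. Write $\lin{h_1,\dots,h_k}$ for the ideal $(L_{h_1},\dots,L_{h_k})$, and set
$$J(h_1,\dots,h_k)=(\m+\lin{h_1,\dots,h_k})^r,\qquad I(h_1,\dots,h_k)=\m^r+\lin{h_1,\dots,h_k}.$$
These ideals are homogeneous, and they depend only on the subgroup generated by $h_1,\dots,h_k$. Expanding the power gives
\begin{equation}\label{e:JI}
J(h_1,\dots,h_k,u_1,\dots,u_l)\subseteq J(h_1,\dots,h_k)+\lin{u_1,\dots,u_l}.
\end{equation}
In particular $J(u_1,\dots,u_l)\subseteq I(u_1,\dots,u_l)$, with equality when $r=1$.

We shall see in Lemma \ref{l:null} that the ideals $J$ describe the $M$-modules. The substance of Theorem \ref{t:main} is therefore the following statement.

\begin{prop}[Linearization for ideals]\label{p:main}
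Let $H\subseteq G$ and $\xi_1,\dots,\xi_4\colon H\to R_s$. Suppose that $U$ is a dense set of additive quadruples, with entries in $H$, on which
\begin{equation}\label{e:hypJ}
\xi_1(h_1)+\xi_2(h_2)-\xi_3(h_3)-\xi_4(h_4)\in J(h_1,h_2,h_3).
\end{equation}
Then there are a dense set $H'\subseteq H$ and a Freiman homomorphism $\phi\colon H'\to R_s$ such that $\xi_1(h)\equiv\phi(h)\bmod J(h)$ for all $h\in H'$.
\end{prop}

\subsection{Outline of the proof of Proposition \ref{p:main}}

There are four steps.

\textbf{Step 1.} We regard $\xi_1(a-b)$ as a function of $(a,b)$. We find a dense set on almost all of whose rectangles $\square\xi_1$ lies in the relevant ideal (Section \ref{s:rect}). Unlike the hypothesis, this property passes to dense subsets, so it is suitable for induction.

\textbf{Step 2.} By induction on $s$, we find $\alpha,\beta\colon G\to R_s$ such that $\xi_1(a-b)\equiv\alpha(a)-\beta(b)\bmod I(a-b)$ for many $(a,b)$ (Sections \ref{s:fund} and \ref{s:coc}).

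\textbf{Step 3.} This congruence is unchanged if we subtract $\Phi(L_a)$ from $\alpha(a)$ and $\Phi(L_b)$ from $\beta(b)$, for any $\Phi\in R[X]_s$. For a suitable $\Phi$, the new $\alpha$ respects many additive quadruples in the fixed group $R/\m^r$, and the classical theorem applies (Section \ref{s:nonlin}). This finishes the case $r=1$.

\textbf{Step 4.} We improve the modulus from $I(h)$ to $J(h)$, one power of $L_h$ at a time (Section \ref{s:lift}).

\section{Cancellation and intersection properties}\label{s:alg}

The results of this section rest on the fact that $Q$ and the forms $L_{h_i}$ can be treated as independent variables.

\begin{lem}[Adapted coordinates]\label{l:coord}
Let $h_1,\dots,h_k$ be independent, with $k\leq6$. There are linear coordinates $(w,y,z)=(w_1,\dots,w_{d-2},y,z)$ on $\Z_{p^r}^d$ in which $L_{h_i}=w_i$ for $i\leq k$ and $Q=yz+Q'(w)$. The ring $\Z_{p^r}[w,Q]$ is a polynomial ring in $w_1,\dots,w_{d-2},Q$, and $R$ is a free module over it with basis $1,y,z,y^2,z^2,\dots$. In particular, $R$ is free over the polynomial ring $\Z_{p^r}[Q,L_{h_1},\dots,L_{h_k}]$.
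\end{lem}

\begin{proof}
Write $B(n,n')=(nA)\cdot n'$. The forms $L_{h_i}$ are linearly independent modulo $p$, so their common kernel $W$ is a free direct summand of $\Z_{p^r}^d$ of rank $d-k$. Modulo $p$, the radical of $Q|_W$ lies in the span of the $\iota(h_i)$, so $Q|_W$ has rank at least $d-2k\geq3$. A non-degenerate ternary form over $\F_p$ has a nontrivial zero. Hence there are $e,e'\in W$ with $p\mid Q(e)$ and $p\nmid B(e,e')$.

By Hensel's lemma, adding a multiple of $pe'$ to $e$ makes $Q(e)=0$. Adding a multiple of $e$ to $e'$ and rescaling $e'$ then makes $Q(e')=0$ and $2B(e,e')=1$. So $Q(ye+ze')=yz$, and $\Z_{p^r}^d$ is the direct sum of this plane and its orthogonal complement. The forms $L_{h_i}$ vanish on the plane, and we extend them to coordinates $w$ on the complement. The remaining claims follow from $\Z_{p^r}[w,Q]=\Z_{p^r}[w,yz]$ by looking at monomials.
\end{proof}

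\begin{lem}[Description of $M$-modules]\label{l:null}
Let $f\in\HP_{\Z,d}(s)$ and $h_1,\dots,h_k\in G$. If the image of $f$ in $R$ lies in $J(h_1,\dots,h_k)$, then $p^{-r}f\in J^M_{\iota(h_1),\dots,\iota(h_k)}$. The converse holds if $h_1,\dots,h_k$ are independent and $k\leq6$.
\end{lem}

\begin{proof}
The polynomial $p^{-r}f$ lies in the $M$-module exactly when the image of $f$ in $R$ vanishes on the set $Z$ of $n\in\Z_{p^r}^d$ at which $Q,L_{h_1},\dots,L_{h_k}$ are all divisible by $p$. This gives the first claim.

For the converse, use Lemma \ref{l:coord} to write
$$f=\sum_{i=0}^s y^if_i(w,Q)+\sum_{i=1}^s z^if_{-i}(w,Q),\qquad\deg f_i\leq s.$$
For $t=1,\dots,2s+1$, the map $(w,y,z)\mapsto(w,ty,t^{-1}z)$ preserves $Z$ and multiplies the summand containing $f_i$ by $t^i$. The Vandermonde matrix $(t^i)$ is invertible because $p>2s+1$, so each summand vanishes on $Z$. On each of the hyperplanes $y=1$ and $z=1$, the tuple $(w,Q)$ takes every value. Therefore
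$$f_i(pw_1,\dots,pw_k,w_{k+1},\dots,w_{d-2},pq)=0\quad\text{for all }(w,q)\in\Z_{p^r}^{d-1}.$$
The degree is less than $p$, so by interpolation this polynomial in $(w,q)$ is zero. Thus each term $cw^\mu Q^j$ of $f_i(w,Q)$ satisfies $p^{\mu_1+\dots+\mu_k+j}c=0$ in $\Z_{p^r}$, and hence lies in $(p,Q,w_1,\dots,w_k)^r$.
\end{proof}

We say that an ideal of $R$ is \emph{supported on} an independent tuple $h_1,\dots,h_k$ if it is generated by homogeneous elements of $\Z_{p^r}[Q,L_{h_1},\dots,L_{h_k}]$. We then say that it has \emph{width at most $k$}. For example, $I(h_1,\dots,h_k)$ and $J(h_1,\dots,h_k)$ are supported on $h_1,\dots,h_k$, and $\m^j$ has width $0$.

\begin{lem}[Cancellation and intersection]\label{l:ci}
Let $\fa$ be an ideal supported on $h_1,\dots,h_k$.
\begin{enumerate}[(i)]
\item If $k\leq5$ and $h_1,\dots,h_k,v$ are independent, then $L_v$ is not a zero divisor modulo $\fa$.
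\item If $k\leq4$ and $f\in R_s\setminus\fa$, then $f\notin\fa+\lin u$ for almost all $u$.
\item If $k\leq3$ and $f\in R_s\setminus\fa$, then $f\notin\fa+\lin{u,u'}$ for almost all $(u,u')$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By Lemma \ref{l:coord}, $R/\fa$ is a free module over a polynomial ring in the variable $L_v$, whose coefficient ring is a quotient of $\Z_{p^r}[Q,L_{h_1},\dots,L_{h_k}]$. Multiplication by the variable is injective on such a module.

(ii) We induct on $s$; the claim is vacuous for $s<0$. We may assume that $f\in\fa+\lin v$ for some $v$ with $h_1,\dots,h_k,v$ independent, since otherwise we are done. Then $f\equiv L_vf'\bmod\fa$ for some $f'\in R_{s-1}\setminus\fa$. For almost all $u$, the vectors $h_1,\dots,h_k,u,v$ are independent and $f'\notin\fa+\lin u$. For these $u$, part (i) gives $f\notin\fa+\lin u$.

(iii) Apply (ii) to $\fa$ and then to $\fa+\lin u$.
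\end{proof}

\section{Freiman equations on dense sets}\label{s:eq}

\subsection{From quadruples to rectangles}\label{s:rect}

The first lemma is a dependent random choice argument, in the manner of \cite{Gow98}. We write $\square\xi_1$ for $\square C$ with $C(a,b)=\xi_1(a-b)$.

\begin{lem}\label{l:rect}
Under the hypothesis of Proposition \ref{p:main}, there is a dense set $H_0\subseteq H$ such that every dense set $H'\subseteq H_0$ has the following properties.
\begin{enumerate}[(i)]
\item There is a dense set $D\subseteq\{(a,b)\in G^2\colon a-b\in H'\}$ such that
\begin{equation}\label{e:rect}
\square\xi_1\in J(a-b,a-a',b-b')
\end{equation}
for all but a negligible set of rectangles of $D$.
\item Many additive quadruples in $H'$ are respected by $\xi_1$ modulo $J(h_1,h_2,h_3)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $a^*,b^*\in G$, let
$$D(a^*,b^*)=\{(a,b)\colon(a-b,\ a^*-b^*,\ a-b^*,\ a^*-b)\in U\}.$$
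By averaging, this set is dense for many $(a^*,b^*)$. Take the alternating sum of \eqref{e:hypJ} over the four corners of a rectangle of $D(a^*,b^*)$. The terms with $\xi_2,\xi_3,\xi_4$ cancel, as each depends on at most one of $a,b$. By \eqref{e:JI}, we obtain
\begin{equation}\label{e:star}
\square\xi_1\in J(a-b,a-a',b-b')+\lin{a^*-a,b^*-b}.
\end{equation}

Call a rectangle of $\{(a,b)\colon a-b\in H\}$ \emph{bad} if $a-b,a-a',b-b'$ are independent and \eqref{e:rect} fails. By \eqref{e:star} and Lemma \ref{l:ci}(iii), each bad rectangle is a rectangle of $D(a^*,b^*)$ for only $O(|G|^2/p)$ pairs $(a^*,b^*)$. Hence one of the many dense sets $D(a^*,b^*)$, say $D_0$, has only $O(|G|^4/p)$ bad rectangles. Dependent tuples are negligible, so \eqref{e:rect} fails for a negligible set of rectangles of $D_0$.

By averaging, there is a dense set $H_0\subseteq H$ each of whose elements $h$ satisfies $(b+h,b)\in D_0$ for many $b$. For dense $H'\subseteq H_0$, the set $D=\{(a,b)\in D_0\colon a-b\in H'\}$ is dense and satisfies (i). It has many rectangles, and passing to the quadruples \eqref{e:rq} gives (ii).
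\end{proof}

\subsection{Solutions to two basic equations}\label{s:fund}

The next lemma treats the congruence $f(a)\equiv g(b)$ modulo $\lin{a-b}$, which is the case $\epsilon=0$, and modulo $\lin{a,b}$, which is the case $\epsilon=1$.

\begin{lem}\label{l:fund}
Let $\fa$ be an ideal of width at most $1$, let $\epsilon\in\{0,1\}$, and let $B,B'\subseteq G$. Suppose that $f\colon B\to R_s$ and $g\colon B'\to R_s$ satisfy
$$f(a)\equiv g(b)\mod\fa+\lin{\epsilon a,a-b}$$
on a dense set $S\subseteq B\times B'$. Then there is $F\in R[X]_s$ such that
$$f(a)\equiv F(L_a)\mod\fa+\lin{\epsilon a}$$
for many $a\in B$. When $\epsilon=1$, we may replace $F(L_a)$ by the constant $F(0)\in R_s$.
\end{lem}

\begin{proof}
We induct on $s$; for $s<0$ take $F=0$. By duplication, many triples $(a,b,o)$ have $(a,b),(a,o)\in S$. For these,
$$g(b)-g(o)\in\fa+\lin{\epsilon b,b-o}+\lin{a-b}.$$
After discarding a negligible set of triples, we may assume that $a,b,o$ and the vector supporting $\fa$ (if any) are independent. By Lemma \ref{l:ci}(ii), applied for each $(b,o)$ with $u=a-b$, we may likewise assume that $g(b)-g(o)\in\fa+\lin{\epsilon b,b-o}$.

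Fix an $o$ which occurs with a dense set $S'$ of pairs $(a,b)$. For each $a$ and each $b$ appearing in $S'$, choose $f'(a),g'(b)\in R_{s-1}$ with
\begin{align*}
f(a)&\equiv g(o)+L_{a-o}f'(a)\mod\fa+\lin{\epsilon a},\\
g(b)&\equiv g(o)+L_{b-o}g'(b)\mod\fa+\lin{\epsilon b}.
\end{align*}
For $(a,b)\in S'$, subtraction gives $L_{a-o}(f'(a)-g'(b))\in\fa+\lin{\epsilon a,a-b}$, and Lemma \ref{l:ci}(i) lets us cancel $L_{a-o}$. The induction hypothesis for $f',g'$ provides $F'\in R[X]_{s-1}$, and we take $F=g(o)+(X-L_o)F'$.
\end{proof}

\subsection{Solution to the cocycle equation}\label{s:coc}

We now solve the equation produced by Lemma \ref{l:rect}, with the ideals $I$ in place of $J$.

\begin{prop}\label{p:coc}
Let $D\subseteq G^2$ be dense and let $C\colon D\to R_s$. Suppose that
\begin{equation}\label{e:coc}
\square C\in I(a-b,a-a',b-b')
\end{equation}
for all but a negligible set of rectangles of $D$. Then there are $\alpha,\beta\colon G\to R_s$ such that
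$$C(a,b)\equiv\alpha(a)-\beta(b)\mod I(a-b)$$
for many $(a,b)\in D$.
\end{prop}

\begin{proof}
We induct on $s$; for $s<0$ take $\alpha=\beta=0$. Many rectangles of $D$ satisfy \eqref{e:coc} and have $\iota(b-b')\neq0$. Fix a value $b'=o$ which occurs with many $(a,a',b)$, and put
$$f_b(u)=C(b+u,b)-C(b+u,o)$$
whenever both terms are defined. With $u=a-b$ and $u'=a'-b$, relation \eqref{e:coc} reads
$$f_b(u)\equiv f_b(u')\mod I(b-o)+\lin{u,u-u'}.$$
For many $b$, this holds for many $(u,u')$. For each such $b$, Lemma \ref{l:fund} with $\epsilon=1$ gives $\gamma(b)\in R_s$ such that $f_b(u)\equiv\gamma(b)\bmod I(b-o,u)$ for many $u$. So there are a dense set $D'\subseteq D$ and a map $C'\colon D'\to R_{s-1}$ such that, on $D'$,
\begin{equation}\label{e:divide}
C(a,b)\equiv C(a,o)+\gamma(b)+L_{b-o}C'(a,b)\mod I(a-b).
\end{equation}

On any rectangle of $D'$, it follows that
$$\square C\equiv L_{b-o}\,\square C'\mod I(a-b,a-a',b-b').$$
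The vectors $a-b,a-a',b-b',b-o$ are independent for almost all $(a,a',b,b')$. By Lemma \ref{l:ci}(i), the map $C'$ therefore satisfies \eqref{e:coc} for all but a negligible set of rectangles of $D'$. Let $\alpha',\beta'$ be given by the induction hypothesis. Since $L_{a-o}\equiv L_{b-o}\bmod I(a-b)$, formula \eqref{e:divide} shows that we may take
$$\alpha(a)=C(a,o)+L_{a-o}\alpha'(a),\qquad\beta(b)=-\gamma(b)+L_{b-o}\beta'(b),$$
where undefined terms are read as $0$.
\end{proof}

\subsection{Removing the nonlinear part}\label{s:nonlin}

Let $\bar R=R/\m^r$, with the grading inherited from $R$. For $t,t'\in G$, define commuting operators on $\bar R[X]$ by
$$\Delta_{t,t'}F(X)=F(X+L_t)-F(X+L_{t'}).$$
In this subsection, \emph{constant} means independent of $X$.

\begin{lem}[Integration]\label{l:int}
Let $t-t'$ and $u-u'$ be independent, and let $P,P'\in\bar R[X]_s$ satisfy $\Delta_{t,t'}P=\Delta_{u,u'}P'$. Then there is $\Phi\in\bar R[X]_s$ such that $P-\Delta_{u,u'}\Phi$ is constant. For every such $\Phi$, the polynomial $P'-\Delta_{t,t'}\Phi$ is also constant.
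\end{lem}

\begin{proof}
If $F$ has leading term $cX^m$ with $1\leq m\leq s$, then the coefficient of $X^{m-1}$ in $\Delta_{t,t'}F$ is $mL_{t-t'}c$, and $m$ is a unit. So, over any quotient of $R$ in which $L_{t-t'}$ is not a zero divisor, the only polynomials of degree at most $s$ killed by $\Delta_{t,t'}$ are the constants.

By Lemma \ref{l:ci}(i), this applies over $R/I(u-u')$, where $\Delta_{u,u'}P'$ vanishes. Hence $P$ is a constant plus $L_{u-u'}P_1$, for some $P_1\in\bar R[X]_{s-1}$. We have
$$\Delta_{u,u'}X^m=L_{u-u'}E_m,\qquad\text{where }E_m=\sum_{j=0}^{m-1}(X+L_u)^j(X+L_{u'})^{m-1-j}.$$
The polynomial $E_m$ is homogeneous, with leading term $mX^{m-1}$. So $P_1=\sum_{m=1}^sc_mE_m$ for some $c_m\in\bar R_{s-m}$, and we take $\Phi=\sum_{m=1}^s c_mX^m$.

For the last claim, note that
$$\Delta_{u,u'}(P'-\Delta_{t,t'}\Phi)=\Delta_{t,t'}(P-\Delta_{u,u'}\Phi)=0,$$
and apply the first paragraph to $\Delta_{u,u'}$ over $\bar R$.
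\end{proof}

\begin{prop}\label{p:lin}
Let $H\subseteq G$, $\xi\colon H\to R_s$ and $\alpha,\beta\colon G\to R_s$. Suppose that every $(a,b)$ in a dense set $E\subseteq G^2$ satisfies $a-b\in H$ and
\begin{equation}\label{e:cob}
\xi(a-b)\equiv\alpha(a)-\beta(b)\mod I(a-b).
\end{equation}
Then there are a dense set $H'\subseteq H$ and a Freiman homomorphism $\phi\colon H'\to R_s$ such that $\xi(h)\equiv\phi(h)\bmod I(h)$ for all $h\in H'$.
\end{prop}

\begin{proof}
By averaging, we may assume that $E\subseteq B\times G$, where every $a\in B$ has a dense fibre in $E$. All equalities below are in $\bar R$ or $\bar R[X]$.

\textbf{Step 1: the differences of $\alpha$ are polynomials.} Duplicating over the fibres of $(a,b)\mapsto a-b$, we find many $(a,b,t)$ with $(a,b),(a+t,b+t)\in E$. For these, \eqref{e:cob} gives
$$\alpha(a+t)-\alpha(a)\equiv\beta(b+t)-\beta(b)\mod I(a-b).$$
For each of many $t$, apply Lemma \ref{l:fund} with $\fa=\m^r$ and $\epsilon=0$, regarding the left side as a function of $a\in B-t$. We obtain polynomials $F_t\in\bar R[X]_s$ and a dense set $S\subseteq G^2$ such that
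\begin{equation}\label{e:Ft}
a+t\in B\quad\text{and}\quad\alpha(a+t)=\alpha(a)+F_t(L_a)\qquad\text{for all }(a,t)\in S.
\end{equation}

\textbf{Step 2: a description of $F_t$.} Duplicating over the fibres of $(a,t)\mapsto a+t$, we find many $(v,t,u)$ with $(v+u,t),(v+t,u)\in S$. Computing $\alpha(v+t+u)$ in two ways gives
$$\alpha(v+u)+F_t(L_v+L_u)=\alpha(v+t)+F_u(L_v+L_t).$$
Now duplicate $t$ and then $u$, and take the alternating sum over $\{t,t'\}\times\{u,u'\}$. The terms with $\alpha$ cancel. So for many $(v,t,t',u,u')$, the two sides of
\begin{equation}\label{e:closed}
\Delta_{t,t'}(F_u-F_{u'})=\Delta_{u,u'}(F_t-F_{t'})
\end{equation}
agree at $X=L_v$.

By averaging, we can fix $t',u,u'$ and a dense set $B_1\subseteq G$ with the following property: for every $t\in B_1$, the vectors $t-t'$ and $u-u'$ are independent, and many $v$ complete $(t,t',u,u')$ to one of these tuples. Among those $v$, there are $s+1$ with distinct images under $\iota$. By Lemma \ref{l:ci}(i), the Vandermonde determinant of the corresponding forms $L_v$ is not a zero divisor in $\bar R$. Hence \eqref{e:closed} is an identity in $\bar R[X]$ for every $t\in B_1$.

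The polynomial $P=F_u-F_{u'}$ does not depend on $t$. So Lemma \ref{l:int} gives a single $\Phi\in\bar R[X]_s$, and constants $c_t\in\bar R_s$, such that
\begin{equation}\label{e:Phi}
F_t(X)=F_{t'}(X)+\Phi(X+L_t)-\Phi(X+L_{t'})+c_t\qquad\text{for all }t\in B_1.
\end{equation}

\textbf{Step 3: completion of the proof.} Put $\alpha^*(a)=\alpha(a)-\Phi(L_a)\in\bar R_s$. Each $t\in B_1$ has $(v+u,t)\in S$ for many $v$, so $S\cap(G\times B_1)$ is dense. On this set, \eqref{e:Ft} and \eqref{e:Phi} give
$$\alpha^*(a+t)=\bigl(\alpha(a)+F_{t'}(L_a)-\Phi(L_a+L_{t'})\bigr)+c_t,$$
which is a function of $a$ plus a function of $t$. Taking rectangles, we see that $\alpha^*$ respects many additive quadruples in $B$. By Proposition \ref{p:class} and Remark \ref{r:lift}, there are a dense set $B_2\subseteq B$ and a Freiman homomorphism $\psi\colon B_2\to R_s$ which reduces to $\alpha^*|_{B_2}$ modulo $\m^r$.

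Every $a\in B_2$ has a dense fibre in $E$. So for some $b$, the set
$$H'=\{a-b\colon a\in B_2,\ (a,b)\in E\}\subseteq H$$
is dense. For $h=a-b\in H'$, we have $\Phi(L_a)\equiv\Phi(L_b)\bmod I(h)$, and \eqref{e:cob} becomes
$$\xi(h)\equiv\psi(h+b)+\Phi(L_b)-\beta(b)\mod I(h).$$
After lifting $\Phi(L_b)$ to $R_s$, we take $\phi(h)$ to be the right side.
\end{proof}

\subsection{Passing from $I(h)$ to $J(h)$}\label{s:lift}

It remains to combine these results and to sharpen the modulus.

\begin{proof}[Proof of Proposition \ref{p:main}]
Let $H_0$ be as in Lemma \ref{l:rect}. We show for $e=1,\dots,s+1$ that there are a dense set $H'\subseteq H_0$ and a Freiman homomorphism $\phi\colon H'\to R_s$ with
\begin{equation}\label{e:e}
\xi_1(h)\equiv\phi(h)\mod J(h)+(L_h^e)\qquad\text{for all }h\in H'.
\end{equation}
For $e=s+1$ this is the proposition, since both sides have degree $s$. For $e=1$ the modulus is $I(h)$, and \eqref{e:e} follows by applying Lemma \ref{l:rect}(i) to $H_0$, then Proposition \ref{p:coc}, and then Proposition \ref{p:lin}.

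Assume \eqref{e:e} for some $e\leq s$, and write
$$\xi_1(h)\equiv\phi(h)+L_h^e\eta(h)\mod J(h),\qquad\eta(h)\in R_{s-e}.$$
By Lemma \ref{l:rect}(ii), many additive quadruples in $H'$ have $h_1,h_2,h_3$ independent and satisfy
\begin{equation}\label{e:X}
X_1^e\eta(h_1)+X_2^e\eta(h_2)-X_3^e\eta(h_3)-(X_1+X_2-X_3)^e\eta(h_4)\in J(h_1,h_2,h_3),
\end{equation}
where $X_i=L_{h_i}$.

Fix such a quadruple. By Lemma \ref{l:coord}, $R$ has a basis over $\Z_{p^r}[Q,X_1,X_2,X_3]$. Let $N$ be the span of this basis over $\Z_{p^r}[Q]$. Every element of $R$ is then uniquely a polynomial in $X_1,X_2,X_3$ with coefficients in $N$. The ideal $J(h_1,h_2,h_3)$ is generated by the products $p^iQ^jX^\nu$ with $i+j+|\nu|=r$. So in each of its elements, the coefficient of $X^\mu$ lies in $\m^{r-|\mu|}$. In \eqref{e:X}, only the constant terms of the $\eta(h_i)$ contribute to monomials of degree $e$ in $X_1,X_2,X_3$. These constant terms are congruent to the $\eta(h_i)$ modulo $\lin{h_1,h_2,h_3}=\lin{h_1,h_2,h_4}$.

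If $e=1$, the coefficient of $X_1$ gives
$$\eta(h_1)-\eta(h_4)\in\m^{r-1}+\lin{h_1,h_4}+\lin{h_2}$$
for many $(h_1,h_4,h_2)$. By Lemma \ref{l:ci}(ii), the same holds without $\lin{h_2}$ for many $(h_1,h_4)$. Lemma \ref{l:fund} with $\epsilon=1$ then gives $\eta_0\in R_{s-1}$ such that $\eta(h)\equiv\eta_0\bmod\m^{r-1}+\lin h$ for many $h\in H'$. We replace $\phi(h)$ by $\phi(h)+L_h\eta_0$, which is again a Freiman homomorphism, and $\eta$ by $\eta-\eta_0$.

If $e\geq2$, the coefficient of $X_1^{e-1}X_2$ gives
$$e\,\eta(h_4)\in\m^{r-e}+\lin{h_4}+\lin{h_1,h_2}$$
for many $(h_4,h_1,h_2)$. Here $e$ is a unit, and by Lemma \ref{l:ci}(iii) the same holds without $\lin{h_1,h_2}$ for many $h_4$.

In both cases, we now have $\eta(h)\in\m^{r-e}+\lin h$ on a dense subset of $H'$. Since $L_h^e\m^{r-e}\subseteq J(h)$, congruence \eqref{e:e} holds on this subset with $e+1$ in place of $e$.
\end{proof}

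\section{Proof of the main theorem}\label{s:proof}

We apply Proposition \ref{p:main} on a cover of $\Z_K^d$ whose exponent is divisible by $p^r$, and then descend.

\begin{proof}[Proof of Theorem \ref{t:main}]
All implied constants depend only on $\delta,d,s$. Let $G=\Z_{p^rK}^d$, and let $\pi\colon G\to\Z_K^d$ be the projection, so that $\iota\circ\pi=\iota$. For $h\in\pi^{-1}(H)$, let $\tilde\xi_i(h)\in R_s$ be the reduction of $p^r\xi_i(\pi(h))$.

More than $\delta^4|G|^3$ additive quadruples in $\pi^{-1}(H)$ project to quadruples satisfying \eqref{e:hyp}. Discard those for which $h_1,h_2,h_3$ are dependent. By Lemma \ref{l:null}, the maps $\tilde\xi_i$ satisfy \eqref{e:hypJ} on the rest. So Proposition \ref{p:main} gives a dense set $\tilde H\subseteq\pi^{-1}(H)$ and a Freiman homomorphism $\phi\colon\tilde H\to R_s$ with
\begin{equation}\label{e:cover}
\tilde\xi_1(h)\equiv\phi(h)\mod J(h)\qquad\text{for all }h\in\tilde H.
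\end{equation}

By averaging, some translate $W\subseteq G$ of $\{0,\dots,\lceil K/2\rceil-1\}^d$ has $|\tilde H\cap W|\gg K^d$. For $h_1,\dots,h_4\in W$, the coordinates of $h_1+h_2-h_3-h_4$ are represented by integers of absolute value less than $K$. Hence $\pi$ is injective on $W$, and its inverse on $\pi(W)$ is a Freiman homomorphism. Thus $\phi$ descends to a Freiman homomorphism $\phi'$ on $B=\pi(\tilde H\cap W)\subseteq H$.

By the Cauchy--Schwarz inequality, $B$ contains at least $|B|^4/K^d\gg K^{3d}$ additive quadruples. We apply Proposition \ref{p:class} to $\phi'$, and adopt its notation. It gives $H'\subseteq B$ with $|H'|\gg K^d$, on which $\rho$ is a Freiman homomorphism and $\phi'=\lambda\circ\rho+y_0$, with $\ell=O(1)$. As $\Lambda$ is free, $\lambda$ lifts to a homomorphism $\tilde\lambda\colon\Lambda\to\HP_{\Z,d}(s)$. Lift $y_0$ to $\tilde y_0\in\HP_{\Z,d}(s)$, and set
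$$T=p^{-r}\tilde\lambda\circ\rho,\qquad g=p^{-r}\tilde y_0.$$

Then $T\colon H'\to\HP_{p^{-r}\Z,d}(s)$ is a Freiman homomorphism. Let $e_1,\dots,e_\ell$ be the standard basis of $\Z^\ell\subseteq\Lambda$. Applying $\tilde\lambda$ to $K\rho(h)\in\Z^\ell$ and dividing by $p^rK$, we get
$$T(h)=\sum_{i=1}^\ell\{\theta_i\cdot h\}\,p^{-r}\tilde\lambda(e_i).$$
So $T$ is a $p^{-r}\Z$-almost linear Freiman homomorphism of complexity $O(1)$. Finally, \eqref{e:cover} and the first part of Lemma \ref{l:null} give $\xi_1(h)-T(h)-g\in J^M_{\iota(h)}$ for all $h\in H'$.
\end{proof}

\section{Open questions}\label{s:open}

Sun asked for the best lower bound on $d$ in his theorem \cite[Section 10]{SunB}. Theorem \ref{t:main} shows that the bound need not grow with $s$. Our value $15$ comes from applying Lemma \ref{l:coord} to arbitrary independent $6$-tuples, and we have not tried to optimize it.

\begin{ques}
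What is the least number that can replace $15$ in Theorem \ref{t:main}?
\end{ques}

The fact that $Q$ is a quadratic form is used only in Lemmas \ref{l:coord} and \ref{l:null}.

\begin{ques}
For which other systems of homogeneous equations, in place of $(nA)\cdot n=0$, does Theorem \ref{t:main} hold?
\end{ques}

\appendix

\section{Linearization in abelian groups}\label{s:app}

The result of this appendix is standard, and its proof follows Gowers \cite{Gow98} and Green and Tao \cite[Sections 9 and 10]{GT08}. We include the proof because Theorem \ref{t:main} prescribes the denominators in $T$. It uses three classical results.

\begin{enumerate}[(a)]
\item (Balog--Szemer\'edi--Gowers and Pl\"unnecke--Ruzsa; see \cite[Sections 2.5 and 6.5]{TV06}.) If a finite subset $\Gamma$ of an abelian group contains at least $c|\Gamma|^3$ additive quadruples, then some $\Gamma_1\subseteq\Gamma$ with $|\Gamma_1|\gg_c|\Gamma|$ satisfies $|k\Gamma_1-l\Gamma_1|\ll_{c,k,l}|\Gamma|$ for all $k,l\geq1$.
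\item (Bogolyubov; see \cite[Lemma 6.3]{GT08}.) If $B$ has density at least $c$ in a finite abelian group $G$, then there are at most $2c^{-2}$ characters $\theta_i\in\widehat G$ such that $2B-2B$ contains every $h$ with $\|\theta_i(h)\|<1/4$ for all $i$.
\item (Hermite; see \cite[Section 1]{LLL82}.) Every lattice $\Lambda$ of full rank in $\R^\ell$ has a basis $v_1,\dots,v_\ell$ with $|v_1|\cdots|v_\ell|\leq C_\ell\det\Lambda$, where $C_\ell=2^{\ell(\ell-1)/4}$.
\end{enumerate}

\begin{prop}\label{p:class}
Let $G=\Z_K^d$ for any $K,d\geq1$, let $B\subseteq G$, and let $Y$ be a finite abelian group. Suppose that $\phi\colon B\to Y$ respects at least $c|G|^3$ additive quadruples. Then there are $\theta_1,\dots,\theta_\ell\in\widehat G$ with $\ell=O_{c,d}(1)$, and $B'\subseteq B$ with $|B'|\gg_{c,d}|G|$, for which the following holds. Put
$$\rho(h)=(\{\theta_1\cdot h\},\dots,\{\theta_\ell\cdot h\}),\qquad\Lambda=\rho(G)+\Z^\ell,$$
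so that $\Lambda$ is a lattice between $\Z^\ell$ and $K^{-1}\Z^\ell$. Then $\rho$ is a Freiman homomorphism on $B'$, and $\phi=\lambda\circ\rho+y_0$ on $B'$ for some homomorphism $\lambda\colon\Lambda\to Y$ and some $y_0\in Y$.
\end{prop}

\begin{proof}
Implied constants depend only on $c$ and $d$. Note that $|B|\gg|G|$. Apply (a) to the graph of $\phi$ to obtain $\Gamma_1$, and let $Z=\{y\colon(0,y)\in6\Gamma_1-6\Gamma_1\}$. Since $\Gamma_1$ is a graph, $|Z||\Gamma_1|\leq|7\Gamma_1-6\Gamma_1|$, and so $|Z|=O(1)$.

For each nonzero $y\in Z$, choose $\chi_y\in\widehat Y$ with $\|\chi_y(y)\|\geq1/3$; a suitable multiple of any character not vanishing at $y$ will do. By the pigeonhole principle, $\Gamma_1$ contains the graph $\Gamma_2$ of $\phi$ over a set $B_2$ with $|B_2|\gg|G|$, on which every $\chi_y\circ\phi$ stays in an arc of length $1/20$. As $6/20<1/3$, the only point $(0,y)$ of $6\Gamma_2-6\Gamma_2$ is the origin. Therefore $2\Gamma_2-2\Gamma_2$ is the graph of a map $\psi\colon2B_2-2B_2\to Y$, and $\psi(u+u')=\psi(u)+\psi(u')$ whenever all three terms are defined. Moreover $\psi(h-h')=\phi(h)-\phi(h')$ for $h,h'\in B_2$.

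Let $\theta_1,\dots,\theta_\ell$ consist of the characters given by (b) for $B_2$, together with the $d$ coordinate characters $h\mapsto h_i/K$. These separate points, so there is a homomorphism $\kappa\colon\Lambda\to G$ with kernel $\Z^\ell$ and $\kappa\circ\rho=\mathrm{id}$. By (b), $\psi(\kappa(v))$ is defined for every $v\in\Lambda$ with $|v|<1/4$.

Take a basis $v_1,\dots,v_\ell$ of $\Lambda$ as in (c). Define $\lambda$ by $\lambda(v_i)=\psi(\kappa(v_i))$ if $|v_i|<1/4$, and $\lambda(v_i)=0$ otherwise. For $v=\sum n_iv_i\in\Lambda$, Cramer's rule and Hadamard's inequality give $|n_i||v_i|\leq C_\ell|v|$. So if $|v|<\sigma:=1/(4\ell C_\ell)$, then $\sum|n_i||v_i|<1/4$. Such a $v$ is reached from $0$ by steps $\pm v_i$ of total length less than $1/4$, and hence $\psi(\kappa(v))=\lambda(v)$.

Finally, choose $B'\subseteq B_2$ with $|B'|\gg|G|$ such that $\rho(B')$ has diameter less than $\sigma$. For $h,h'\in B'$, we have
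$$\phi(h)-\phi(h')=\psi(h-h')=\lambda(\rho(h)-\rho(h')),$$
so $\phi-\lambda\circ\rho$ is constant on $B'$. For an additive quadruple in $B'$, the vector $\rho(h_1)+\rho(h_2)-\rho(h_3)-\rho(h_4)$ lies in $\Z^\ell$ and has length less than $2\sigma<1$, so it is zero.
\end{proof}

\begin{rem}\label{r:lift}
The group $\Lambda$ is free. So if $Y$ is a quotient of an abelian group $Y'$, then $\lambda$ lifts to $Y'$, and $\phi|_{B'}$ lifts to a Freiman homomorphism from $B'$ to $Y'$.
\end{rem}

\end{document}
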